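\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\ON}{\mathcal{O}_N}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\hspace{0.2cm}}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\title{Completeness of the rogue wave family in the focusing and defocusing Ablowitz-Ladik equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\hspace{0.2cm}
All rational solutions of the Ablowitz-Ladik equations on a plane wave of nonzero frequency are determined, for every nonzero amplitude in the focusing case and every amplitude above one in the defocusing case. It is shown that each of them is, up to a constant phase, one of the determinant rogue waves of Ohta and Yang. No regularity, decay or spectral assumption is needed. In the focusing case, the highest rational solution of each order is shown to be unique up to phase and translations, and its parameters are found explicitly. In the defocusing case, exploding rogue waves of every order are shown to exist, and so are globally bounded ones when the amplitude $r$ and the phase gradient $\theta$ of the background satisfy $|\tan\theta|<r$.

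\section{Introduction}

In integrable wave equations, a rogue wave is usually modelled by a plane wave multiplied by a rational function of space and time. The first example was Peregrine's solution of the nonlinear Schr\"odinger (NLS) equation \cite{Peregrine}. Solutions of arbitrary order have since been obtained by Darboux transformations \cite{GLL}, by the bilinear method \cite{OYNLS} and by inverse scattering \cite{BM}.

For the Ablowitz-Ladik (AL) lattice \cite{AL}, rogue waves of the first two orders were found in \cite{AAS}. Ohta and Yang \cite{OY} then constructed a determinant family of every order, for both signs of the nonlinearity. Other constructions of high-order solutions followed \cite{WY,CFL,DCCZ}. For the defocusing lattice on a large background, regular breathers \cite{OP,KM} and mechanisms of blowup \cite{CS,HKMMP,Hennig} have also been studied. Each of these constructions of rogue waves starts from an ansatz for the $\tau$ function or from prescribed spectral data. Thus they leave open whether the lattice has further rational rogue waves, for instance with more parameters or with other polynomial degrees. For the Korteweg-de Vries equation the corresponding question has a classical answer \cite{AMM,AM}, but we know of none for the AL equations.

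In this paper, we prove the converse of the main theorem of \cite{OY}: on the backgrounds considered there, the determinant family contains every rational solution. The eigenfunction of the Lax pair is recovered from the rational solution alone, and the determinants are then derived from it. The same eigenfunction identifies the unique highest wave of each order in the focusing case. In the defocusing case, bounded rogue waves were exhibited in \cite{OY} at the first two orders. We prove that they exist at every order, on every background with $r>1$ and $|\tan\theta|<r$.

\section{Classification of rational solutions}

The focusing ($+$) and defocusing ($-$) AL equations are
\begin{equation}\label{AL}
i\frac{d}{dt}u_n=(1\pm|u_n|^2)(u_{n+1}+u_{n-1}).
\end{equation}
Throughout the paper we fix real numbers $\rho>0$ and $\theta$ with $\rho\ne1$ and $\cos\theta\ne0$, and put
\[
\kappa=1-\rho^2,\quad r=\frac{\rho}{\sqrt{|\kappa|}},\quad \omega=\frac{2\cos\theta}{\kappa},\quad c=e^{-i\theta},\quad s=\frac{it}{\kappa}.
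\]
The sign in (\ref{AL}) is that of $\kappa$. Thus $\rho<1$ gives the focusing equation with any $r>0$, and $\rho>1$ gives the defocusing equation with any $r>1$. An overbar on a function conjugates its coefficients, with $n$, $t$ and the other arguments treated as real variables. The substitution
\begin{equation}\label{uv}
u_n(t)=r\,v_n(t)\,e^{i(\theta n-\omega t)},\qquad w_n=\bar v_n,\qquad h_n=\kappa+\rho^2v_nw_n
\end{equation}
turns (\ref{AL}) and its conjugate into
\begin{equation}\label{vw}
\begin{aligned}
\partial_sv_n&=2\cos\theta\,v_n-h_n(c\,v_{n-1}+\bar c\,v_{n+1}),\\
\partial_sw_n&=-2\cos\theta\,w_n+h_n(\bar c\,w_{n-1}+c\,w_{n+1}).
\end{aligned}
\end{equation}
By a \emph{rational solution} we mean a nonzero rational function $v$ of $(n,t)$ which satisfies (\ref{vw}). If the equations hold for integer $n$ on some time interval, then they hold as identities of rational functions, so $n$ may be treated as a continuous variable.

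We recall the solutions of \cite{OY}. Let
\[
p=1+\rho e^z,\qquad q=1+\rho e^\zeta,\qquad E(p)=p^ne^{(cp+\bar c\kappa/p)s},
\]
\[
A(z)=1+a_1z+a_3z^3+\cdots+a_{2N-1}z^{2N-1},
\]
where the $a_j$ are complex constants. With $[\,\cdot\,]$ denoting a Taylor coefficient, define
\begin{equation}\label{tau}
m_{ij}(k)=[z^{2i-1}\zeta^{2j-1}]\,\frac{A(z)\bar A(\zeta)E(p)\bar E(q)}{pq-\kappa}\left(\frac{\kappa-q}{1-1/p}\right)^k,
\qquad \tau_n(k)=\det_{1\le i,j\le N}m_{ij}(k),
\end{equation}
\begin{equation}\label{vN}
v^{[N]}_n(t)=\frac{(-1)^N}{(1+\rho)^{2N}}\,\frac{\tau_n(1)}{\tau_n(0)},\qquad v^{[0]}=1.
\end{equation}
By Theorems 1--3 of \cite{OY} and their proofs, $v^{[N]}$ is a rational solution, it tends to $1$ as $n^2+t^2\to\infty$, and for this solution
\begin{equation}\label{htau}
h_n=\tau_{n+1}(0)\,\tau_{n-1}(0)/\tau_n(0)^2 .
\end{equation}
Our main result is that there are no others.

\head{Theorem 1} Every rational solution of (\ref{vw}), focusing or defocusing, has the form
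\[
v=e^{i\phi}\,v^{[N]}
\]
for some real constant $\phi$, integer $N\ge0$ and complex constants $a_1,a_3,\dots,a_{2N-1}$. The order $N$ is determined by
\begin{equation}\label{tail}
\lim_{n\to\infty}n^2\left(r^2-|u_n(t)|^2\right)=\frac{N(N+1)}{|\kappa|}.
\end{equation}

The next theorem describes the highest of these solutions in the focusing case. Let $v_*^{[N]}$ be the solution (\ref{vN}) whose parameters are the Taylor coefficients of
\begin{equation}\label{Astar}
A_*(z)=1+\tanh\frac z2=1+\frac z2-\frac{z^3}{24}+\frac{z^5}{240}-\cdots .
\end{equation}

\head{Theorem 2} Let $\rho<1$ and $r=\sinh\delta$. Every rational solution of order $N\ge1$ satisfies
\begin{equation}\label{bound}
|u_n(t)|\le\sinh\,(2N+1)\delta
\end{equation}
for all real $n$ and $t$. Equality holds at $(n_0,t_0)$ if and only if $v$ is, up to a constant phase, $v_*^{[N]}$ evaluated at $(n-n_0,t-t_0)$.

\medskip
In the defocusing case there is no such bound, and both types of behavior occur at every order.

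\head{Theorem 3} Let $\rho>1$ and $N\ge1$.

(a) For a nonempty open set of parameters $(a_1,\dots,a_{2N-1})\in\mathbb C^N$, the wave $v^{[N]}$ blows up at some lattice site in finite time.

(b) If $|\tan\theta|<r$, then for another nonempty open set of parameters, $v^{[N]}$ is smooth and bounded on $\mathbb Z\times\mathbb R$.

(c) If $|\tan\theta|\ge r$, then every wave of order $N=1$ blows up.

\medskip
The three theorems are proved in section 4.

\head{Remark 1} The value of $\omega$ in (\ref{uv}) is not an extra assumption. Suppose $u_n=U(n,t)e^{i(\theta n-\omega' t)}$ solves (\ref{AL}), where $\omega'$ is real and $U$ is rational with a finite nonzero limit $b(t)$ as $n\to\infty$. Then $ib'+\omega'b=2\cos\theta\,(1\pm|b|^2)b$. Since $b$ is rational, it is constant and $\omega'=2\cos\theta\,(1\pm|b|^2)$. This is (\ref{uv}) with $r=|b|$, provided $|b|>1$ in the defocusing case.

\head{Remark 2} Combined with Theorems 3 and 4 of \cite{OY}, Theorem 1 shows that a rational solution is automatically localized in space and time, and is automatically nonsingular in the focusing case. In particular, these backgrounds carry no nonconstant rational travelling wave, and no rational solution whose phases at $t=\pm\infty$ and $n=\pm\infty$ differ.

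\head{Remark 3} We do not claim the value in (\ref{bound}) as new. It is known for $N=1,2$ \cite{AAS,OY}, and it is the lattice analogue of the NLS amplification factor $2N+1$ \cite{WYWH}. It is also the value suggested by the Darboux construction \cite{CFL}, because one Darboux step at the eigenvalue $e^\delta$ raises $\operatorname{arcsinh}|u_n|$ by at most $2\delta$ \cite[Lemma 3.5]{AK}. Theorem 2 adds that the bound holds for all rational solutions, that the maximizer is unique, and that its parameters (\ref{Astar}) do not depend on $N$, $\rho$ or $\theta$.

\section{Consequences for the dynamics}

We now illustrate the theorems order by order.

\subsection{Fundamental rogue waves}

After a time shift, the wave of order one is \cite{OY}
\begin{equation}\label{first}
v_n=1+\frac{2i\rho^2\omega t-1}{\rho^2(n-n_0+\omega t\tan\theta)^2+\rho^4\omega^2t^2+\kappa/4}.
\end{equation}
In the focusing case, $a_1=1/2$ corresponds to $n_0=0$, and the peak is $\sinh3\delta=3r+4r^3$. In the defocusing case, the denominator vanishes on an ellipse. Its projection onto the $n$-axis is a closed interval of length
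\begin{equation}\label{W}
W=\frac1r\sqrt{1+\frac{\tan^2\theta}{\rho^2}}.
\end{equation}
Since $\rho^2(r^2-1)=r^2$, we have $W<1$ exactly when $|\tan\theta|<r$. Only then can the ellipse fit between two neighboring sites.

\subsection{Second-order rogue waves}

In the focusing case the largest peak is $\sinh5\delta=5r+20r^3+16r^5$. In \cite{OY} the normalization $a_1=0$ is used together with a shift $n\to n-n_0$, which replaces $A$ by $(1+a_3z^3)p^{-n_0}$. Only the odd part of $\ln A$ affects the solution, and the odd part of $\ln A_*$ is $z/2$. Matching the coefficients of $z$ and $z^3$ gives
\[
n_0=-\frac{1+\rho}{2\rho},\qquad a_3=\frac{\rho-1}{12(1+\rho)^2}.
\]
These are the values reported in \cite{OY}.

\subsection{Higher-order rogue waves}

In the focusing case, the largest peak grows exponentially with $N$. At third order it equals $7r+56r^3+112r^5+64r^7$. For $\rho=1/2$ this is $1093/27$, or about $40$, times the background. By (\ref{tail}) and (\ref{bound}), the far field of a rational solution at one instant limits its height at all times.

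In the defocusing case, a large third parameter splits the wave into $N(N+1)/2$ copies of (\ref{first}), each with its own singular curve. For large $N$ there are many more curves than parameters, so they cannot be placed between the sites one at a time. In the proof of Theorem 3 they are placed all at once, by simultaneous Diophantine approximation.

\section{Derivation of the results}

The proofs use five lemmas. Lemma 1 puts the known $\tau$ function in a convenient form. Lemma 2 determines how an arbitrary rational solution behaves at infinity. In Lemma 3, which is the key step, we show that its Lax pair has a rational eigenfunction. Lemma 4 shows that this eigenfunction has poles at only two values of the spectral parameter, and Lemma 5 shows that suitable conditions at these two points lead to the determinants (\ref{tau}). The use of Halphen's theorem follows the treatment of rational Korteweg-de Vries potentials in \cite{GUW}. The description of eigenfunctions by local conditions is in the spirit of \cite{Wilson}.

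We use the notation
\[
T(p)=\frac{p-1-\rho}{p-1+\rho},\quad B(p)=\frac p{p-1},\quad p^*=\frac{p-\kappa}{p-1},\quad \Lambda(p)=pp^*,\quad
\varepsilon=\frac{1-\rho}{1+\rho},\quad M=\frac{N(N+1)}2 .
\]
For $p=1+\rho e^z$, the involution $p\mapsto p^*$ is $z\mapsto-z$, and
\begin{equation}\label{ids}
T=\tanh\frac z2,\qquad B=1+\frac{e^{-z}}\rho,\qquad \Lambda=1+\rho^2+2\rho\cosh z,\qquad T(\kappa/p)=\frac1{\varepsilon T(p)}.
\end{equation}

For odd $k$, let $\eta_k$ be the coefficient of $T^k$ when $\ln[(1-T)AE]$ is expanded in powers of $T$. Then $\eta_k$ is a constant $\alpha_k$ plus a linear form in $(n,t)$ that does not depend on $A$. The map $(a_1,\dots,a_{2N-1})\mapsto(\alpha_1,\dots,\alpha_{2N-1})$ is a triangular polynomial bijection of $\mathbb C^N$. In particular,
\begin{equation}\label{eta1}
\eta_1=\alpha_1+\frac{2\rho}{1+\rho}\,(n+\omega t\tan\theta+i\rho\omega t),\qquad \alpha_1=2a_1-1,
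\end{equation}
so $(n,t)\mapsto\eta_1$ is an affine bijection from $\mathbb R^2$ to $\mathbb C$. Define $S_m$ by $\sum_mS_mT^m=\exp(\sum_{k\ \rm odd}\eta_kT^k)$, with $S_m=0$ for $m<0$. For $0\le\nu_1<\cdots<\nu_N\le2N-1$ put
\[
\Theta_\nu=\det_{1\le i,j\le N}(S_{2i-1-\nu_j}),\qquad|\nu|=\sum_j(\nu_j-j+1).
\]
The following is a variant of the expansion in Theorem 2 of \cite{OY}.

\head{Lemma 1} For real $(n,t)$ and a constant $C\ne0$,
\begin{equation}\label{sigma}
\tau_n(0)=C\,|E(1+\rho)|^{2N}\sigma_n(t),\qquad \sigma_n(t)=\sum_\nu\varepsilon^{|\nu|}\,|\Theta_\nu|^2 .
\end{equation}
The polynomial $\sigma$ has degree $2M$ in $(n,t)$, and its leading homogeneous part is a positive multiple of $|\eta_1-\alpha_1|^{2M}$ that does not depend on $A$. If $\rho<1$, then $\sigma>0$ everywhere. The solution $v^{[N]}$ satisfies (\ref{tail}).

\head{Proof} With $T=T(p)$ and $T'=T(q)$ we have
\[
\frac1{pq-\kappa}=\frac{(1-T)(1-T')}{2\rho(1+\rho)}\sum_{m\ge0}(\varepsilon TT')^m .
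\]
The function $(1-T)AE$ is the product of $E(1+\rho)$, an even series with constant term $1$, and $\sum_mS_mT^m$. Since $T$ is odd in $z$, dropping the even series and replacing $[z^{2i-1}]$ by $[T^{2i-1}]$ is a triangular row operation whose diagonal entries are nonzero constants. The same holds for the columns. The Cauchy-Binet formula now gives (\ref{sigma}).

If $\eta_k$ is given weight $k$, then $\Theta_\nu$ is homogeneous of weight $M-|\nu|$. The only term with $|\nu|=0$, which we call $\Theta$, is the Wronskian of $S_1,S_3,\dots,S_{2N-1}$ with respect to $\eta_1$. Its coefficient of $\eta_1^M$ is nonzero, because these polynomials have distinct degrees in $\eta_1$. This gives the leading part of $\sigma$. Positivity for $\rho<1$ follows from $\varepsilon>0$ and $\Theta_{(1,3,\dots,2N-1)}=1$. Finally, (\ref{htau}) gives
\begin{equation}\label{hsigma}
h_n=\sigma_{n+1}\sigma_{n-1}/\sigma_n^2=1-2Mn^{-2}+O(n^{-3}),
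\end{equation}
and $|u_n|^2=r^2+(h_n-1)/|\kappa|$. \qed

\medskip
In Lemmas 2--4, $v$ is an arbitrary rational solution. Limits and orders in one variable refer to Laurent expansions whose coefficients are rational in the other variables.

\head{Lemma 2} (a) As $n\to\infty$, $v$ tends to a constant of modulus one.

(b) As $t\to\infty$, $v$ tends to a constant $v_\infty$ of modulus one.

(c) Neither $v$ nor $w$ has a pole along a line $t=t_0$ with $t_0\in\mathbb C$.

\head{Proof} We use repeatedly that, for any nonzero rational function $b_n$ of $n$,
\begin{equation}\label{ratio}
(c\,b_{n-1}+\bar c\,b_{n+1})/b_n\to2\cos\theta\ne0\qquad(n\to\infty).
\end{equation}

(a) Let $v\sim b(t)n^d$. If $d>0$, the cubic term in (\ref{vw}) has order $n^{3d}$ and nothing balances it. If $d<0$, then $\partial_sb=2\rho^2\cos\theta\,b$, which has no nonzero rational solution. Thus $d=0$ and $\partial_sb=2\rho^2\cos\theta\,(1-b\bar b)b$. Together with the conjugate equation, this shows that $b\bar b$ is constant. Since $b$ is rational, $b\bar b=1$ and $b$ is constant.

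(b) Let $v\sim b_nt^d$. Again $d>0$ is impossible by (\ref{ratio}). For $d\le0$, the terms of order $t^d$ give
\begin{equation}\label{stat}
2\cos\theta/H_n=(c\,b_{n-1}+\bar c\,b_{n+1})/b_n,
\end{equation}
where $H_n=\kappa$ if $d<0$ and $H_n=\kappa+\rho^2b_n\bar b_n$ if $d=0$. By (\ref{ratio}), $H_n\to1$. Hence $d=0$ and $b_n\to v_\infty$ with $|v_\infty|=1$.

Write $b_n=v_\infty e^{x_n+iy_n}$, where $x_n$ and $y_n$ are real power series in $1/n$ without constant term, and put $\psi_n=y_{n+1}-y_n$. The imaginary part of (\ref{stat}) says that $e^{x_n+x_{n+1}}\sin(\theta+\psi_n)$ is unchanged by $n\to n-1$. It therefore equals its limit $\sin\theta$. Suppose $b_n$ is not constant. Then
\[
(x_n,\psi_n)=(\hat x,\hat\psi)\,n^{-k}+O(n^{-k-1})
\]
for some $k\ge1$ and $(\hat x,\hat\psi)\ne(0,0)$. At order $n^{-k}$, the relation just found and the real part of (\ref{stat}) give
\[
2\hat x\sin\theta+\hat\psi\cos\theta=0,\qquad 2\rho^2\hat x\cos\theta-\hat\psi\sin\theta=0 .
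\]
The determinant of this system is $-2(\sin^2\theta+\rho^2\cos^2\theta)\ne0$, a contradiction.

(c) By conjugation it suffices to treat $v$. Let $v$ and $w$ have exact orders $(s-s_0)^{-k}$ and $(s-s_0)^{-l}$ along the line, with $k>0$. Divide the two equations (\ref{vw}) by $v_n$ and $w_n$ respectively. By (\ref{ratio}), the factors multiplying $h_n$ are finite and nonzero along the line. The first equation then shows that $h_n$ has a simple pole, so $k+l=1$. Let $\hat h_n$ be its residue in $s$. Comparing residues and letting $n\to\infty$, the first equation gives $2\cos\theta\,\hat h_n\to k$, and the second gives $2\cos\theta\,\hat h_n\to-l$. Thus $k+l=0$, a contradiction. \qed

\medskip
From now on we multiply $v$ by a constant phase so that $v\to1$ as $n\to\infty$. We write the Lax pair of \cite{AL} as
\begin{equation}\label{lax}
\Phi_n=L_n\Phi_{n-1},\qquad\partial_s\Phi_n=V_n\Phi_n,\qquad
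L_n=\begin{pmatrix}\Lambda&\rho w_n\\-\Lambda\rho v_n&\kappa\end{pmatrix},
\end{equation}
\[
V_n=c\begin{pmatrix}\Lambda+\rho^2(v_nw_{n+1}-1)&\rho w_{n+1}\\-\Lambda\rho v_n&\kappa\end{pmatrix}
+\bar c\begin{pmatrix}\kappa^2/\Lambda&-\kappa\rho w_n/\Lambda\\ \kappa\rho v_{n+1}&1-\rho^2v_{n+1}w_n\end{pmatrix}.
\]
Multiplying out shows that $\partial_sL_n=V_nL_n-L_nV_{n-1}$ is equivalent to (\ref{vw}), and that $\det L_n=\Lambda h_n$. If $v$ is a constant of modulus one, then $V=cL+\bar c\kappa L^{-1}$. In that case $L$ has the eigenvalues $p$ and $p^*$, and $(1,-\rho vB(p))^T$ is an eigenvector for $p$. The eigenvalues of $V$ are then $\mu(p)$ and $\mu(p^*)$, where
\[
\mu(p)=cp+\bar c\kappa/p,\qquad\mu(p)-\mu(p^*)=(p-p^*)(c-\bar c\kappa/\Lambda)\not\equiv0 .
\]
We look for a solution of (\ref{lax}) in the form
\begin{equation}\label{Phi}
\Phi_n=E(p)\chi_n,\qquad\chi_n=\big(f_n,\,-\rho B(p)g_n\big)^T .
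\end{equation}
The first equation in (\ref{lax}) becomes $p\chi_n=L_n\chi_{n-1}$. With $\beta=\rho^2/(p-1)$ and $\gamma=\kappa/p$, this reads
\begin{equation}\label{rec}
f_n=(1+\beta)f_{n-1}-\beta w_ng_{n-1},\qquad g_n=(1-\gamma)v_nf_{n-1}+\gamma g_{n-1}.
\end{equation}
At $n=\infty$ the matrix of this recursion has the eigenvalue $1$, with eigenvector $(1,1)^T$, and the eigenvalue $\beta+\gamma=p^*/p$.

\head{Lemma 3} There exist rational functions $f,g$ of $(n,t,p)$, tending to $1$ as $n\to\infty$, such that (\ref{Phi}) solves both equations (\ref{lax}). They form the only rational solution of (\ref{rec}) with this limit. Moreover, $v+w-2$ and $h-1$ are $O(n^{-2})$.

\head{Proof} \emph{Step 1: the time equation has only meromorphic solutions.} By Lemma 2(c), $v$ and $w$ have a common denominator $Q(n,t)$ with no factor $t-t_0$. Let $K\subset\mathbb C$ be the countable field generated by $i$, $\rho$, $c$ and the coefficients of $Q$, $Qv$ and $Qw$. Give $n$ and $p$ complex values which are algebraically independent over $K$. Then each $L_{n-j}$, $j\in\mathbb Z$, is an invertible matrix over $\mathbb C(t)$.

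Let $t_0\in\mathbb C$. Since $Q(\cdot,t_0)$ is a nonzero polynomial, $V_{n-j}$ is holomorphic at $t_0$ for large $j$. So the time equation at the site $n-j$ has a holomorphic fundamental matrix near $t_0$. Multiplying it by $L_nL_{n-1}\cdots L_{n-j+1}$ gives a fundamental matrix at the site $n$ which is meromorphic near $t_0$. As $t_0$ is arbitrary, all solutions of $\partial_s\Phi=V_n\Phi$ are meromorphic in the whole plane.

\emph{Step 2: a rational solution of the time equation.} We use Halphen's theorem for systems \cite[Theorem 2.4]{GUW}. It states that if a rational matrix $V(s)$ is bounded at infinity and $\partial_s\Phi=V\Phi$ has a meromorphic fundamental matrix, then there is a fundamental matrix $R(s)\exp(s\operatorname{diag}(\mu_j))$, where $R$ is rational and the $\mu_j$ are the eigenvalues of $V(\infty)$. By Lemma 2(b), these eigenvalues are here the distinct numbers $\mu(p)$ and $\mu(p^*)$. Hence
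\begin{equation}\label{chi}
\partial_s\chi_n=(V_n-\mu(p))\chi_n
\end{equation}
has a nonzero solution which is rational in $t$.

The poles of this solution lie among those of $V_n$, so it is a polynomial vector divided by a power of $Q(n,t)Q(n+1,t)$. Equation (\ref{chi}) is a homogeneous linear system over $K(n,p)$ for the coefficients of that vector. It therefore has a nonzero solution over $K(n,p)$. By algebraic independence, we may regard $n$ and $p$ as variables again. Thus (\ref{chi}) has a nonzero solution $\chi_n$ which is rational in $(n,t,p)$.

This solution is unique up to a factor in $\mathbb C(n,p)$. Indeed, two independent solutions would have a rational Wronskian whose logarithmic $s$-derivative tends to $\mu(p^*)-\mu(p)\ne0$ as $t\to\infty$, which is impossible.

\emph{Step 3: the lattice equation.} By (\ref{chi}), the leading coefficient of $\chi_n$ at $t=\infty$ is a multiple of $(1,-\rho v_\infty B)^T$. We rescale $\chi_n$ so that it equals this vector. By compatibility, $L_n\chi_{n-1}$ also solves (\ref{chi}). Uniqueness and a comparison of leading coefficients give $L_n\chi_{n-1}=p\chi_n$. Hence (\ref{rec}) holds.

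\emph{Step 4: normalization.} By (\ref{rec}), $(f_n,g_n)\sim\lambda(t,p)\,n^d\,(1,1)$ as $n\to\infty$, for some integer $d$. By (\ref{chi}), $\lambda$ does not depend on $t$, so we may divide by it. The combination $\Xi_n=(1-\gamma)f_n-\beta g_n$ satisfies
\[
\Xi_n-\Xi_{n-1}=-\beta(1-\gamma)\,[(v_n-1)f_{n-1}+(w_n-1)g_{n-1}] .
\]
The coefficient of $n^{d-1}$ in this relation gives
\begin{equation}\label{deg}
(1-\beta-\gamma)\,d=-\beta(1-\gamma)\lim_{n\to\infty}n(v_n+w_n-2).
\end{equation}
This is an identity in $p$. Letting $p\to\infty$ gives $d=0$. Therefore the limit on the right vanishes, so $v+w-2=O(n^{-2})$ and $h-1=O(n^{-2})$.

Finally, the determinant of two rational solutions of (\ref{rec}) must vanish. Otherwise the ratio of its values at $n$ and $n-1$ would tend to $p^*/p$ instead of $1$. So two nonzero rational solutions differ by a factor which is rational and periodic in $n$, hence independent of $n$. The limit at $n=\infty$ fixes this factor. \qed

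\head{Lemma 4} Regard $f$ and $g$ as functions of $p$. Then:

(a) $g(p)=\bar f(\kappa/p^*)$.

(b) The denominators of $f$ and $g$ are products of a polynomial in $(n,t)$ and powers of $p-1\pm\rho$. Both functions are finite at $p=\infty$.

(c) $f(\infty)=1$ and $f(\kappa)=w$.

(d) The function $D=f(0)$ is not identically zero, and
\begin{equation}\label{wron}
B(p^*)f(p)g(p^*)-B(p)f(p^*)g(p)=\big(B(p^*)-B(p)\big)D .
\end{equation}

\head{Proof} (a) The involution $p\mapsto\kappa/p^*$ sends $(\beta,\gamma)$ to $(\gamma-1,\beta+1)$. Hence the pair $(\bar g(\kappa/p^*),\bar f(\kappa/p^*))$ solves (\ref{rec}). By Lemma 3 it equals $(f,g)$.

(b) The denominators of the coefficients in (\ref{rec}) and (\ref{chi}) are products of polynomials in $(n,t)$ and polynomials in $p$. Suppose an irreducible factor $\Pi$ of the least common denominator of $f$ and $g$ involves $p$ and at least one other variable. If $\Pi$ involves $t$, the left side of (\ref{chi}) has a pole of higher order along $\Pi=0$ than the right side, which is impossible. If $\Pi=\Pi(n,p)$, take the largest integer $j$ for which $\Pi(n+j,p)$ divides the denominator. Then $(f_n,g_n)$ has a pole along this factor and $(f_{n-1},g_{n-1})$ does not, contradicting (\ref{rec}). So the denominator has the form $Q_1(n,t)Q_2(p)$.

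Now suppose that $(f,g)$ has a pole at a point $p_0\ne1\pm\rho$ of the Riemann sphere. Let $(\hat f_n,\hat g_n)\ne0$ be its leading Laurent coefficient there. Since $f-1$ and $g-1$ are $O(1/n)$ and the denominator factors as above, $(\hat f_n,\hat g_n)=O(1/n)$.

If $p_0\ne0,1$, then $\beta$ and $\gamma$ are finite at $p_0$, and $\beta+\gamma\ne1$. The pair $(\hat f,\hat g)$ solves (\ref{rec}) at $p_0$, so its leading vector in $n$ is proportional to $(1,1)$ and its degree $d$ obeys (\ref{deg}). This gives $d=0$, a contradiction. If $p_0=1$, the most singular terms of (\ref{rec}) give $\hat f_{n-1}=w_n\hat g_{n-1}$ and $\hat g_n=h_n\hat g_{n-1}$. Thus $\hat g\ne0$, and $\hat g$ has degree zero because $h_n=1+O(n^{-2})$. This is again a contradiction. The case $p_0=0$ reduces to $p_0=1$ by (a).

(c) At $p=\infty$, (\ref{rec}) reads $f_n=f_{n-1}$ and $g_n=v_nf_{n-1}$. Hence $f(\infty)=1$ and $g(\infty)=v$. By (a), $f(\kappa)=w$.

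(d) Define $D_n(p)$ by (\ref{wron}). The vectors $\chi(p)$ and $\chi(p^*)$ belong to the same value of $\Lambda$, and $\det L_n=pp^*h_n$. Hence $D_n=h_nD_{n-1}$. Also $D_n\to1$ as $n\to\infty$. These two properties determine a rational function of $n$ and do not involve $p$, so $D_n$ is independent of $p$. At $p=0$ we have $B(0)=0$, $p^*=\kappa$ and $g(\kappa)=\bar f(\infty)=1$. Thus $D=f(0)$. \qed

\medskip
Let $\ON$ be the set of germs holomorphic at the origin whose Taylor coefficients of orders $1,3,\dots,2N-1$ vanish. This is a ring which contains all even holomorphic germs and all germs that are $O(z^{2N})$. It is preserved by conjugation, by $z\mapsto-z$, and by inversion of germs that do not vanish at the origin.

\head{Lemma 5} Fix $N$, $A$ and real $(n,t)$ with $\tau_n(0)\ne0$. There is exactly one rational function $f(p)$, with $f(\infty)=1$ and no poles other than $1\pm\rho$, such that
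\begin{align}
A(z)E(p)T(p)^Nf(p)&\in\ON\qquad(p=1+\rho e^z),\label{C1}\\
\frac{T(q)^Nf(\kappa/q)}{\bar A(\zeta)\bar E(q)B(q)}&\in\ON\qquad(q=1+\rho e^\zeta).\label{C2}
\end{align}
It depends rationally on $(n,t)$, with denominator $\sigma_n(t)$, and $f(\kappa)=\overline{v_n^{[N]}(t)}$.

\head{Proof} Put $F=T^Nf$ and $Y(\zeta)=\bar A(\zeta)\bar E(q)B(q)$. By (\ref{C1}), the only possible pole of $F$ is $1-\rho=\kappa/(1+\rho)$. By (\ref{ids}), condition (\ref{C2}) says that $F(\kappa/q)\in\zeta^{-2N}Y\ON$. Equivalently, the principal part of $F(\kappa/q)$ is a linear combination of the principal parts of $\zeta^{-2j}Y(\zeta)$, $1\le j\le N$.

With $q'=1+\rho e^{\zeta'}$, consider the rational functions
\[
H_j(p)=[\zeta'^{\,2j-1}]\,\frac{\bar A(\zeta')\bar E(q')}{pq'-\kappa},\qquad1\le j\le N .
\]
They vanish at infinity and have their only pole at $1-\rho$. For $p=\kappa/q$, a comparison of residues at $\zeta'=\zeta$ shows that
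\[
\frac{\bar A(\zeta')\bar E(q')}{pq'-\kappa}-\frac{Y(\zeta)}{\kappa(\zeta'-\zeta)}
\]
is holomorphic near $\zeta=\zeta'=0$. Hence $H_j(\kappa/q)+\kappa^{-1}\zeta^{-2j}Y(\zeta)$ is holomorphic at $\zeta=0$. So the conditions on the poles, the value at infinity and (\ref{C2}) amount to $F=1+\sum_jc_jH_j$ with constants $c_j$. Condition (\ref{C1}) then becomes
\[
\sum_jm_{ij}(0)\,c_j=-\varphi_i,\qquad\varphi_i=[z^{2i-1}]\,A(z)E(p),\qquad1\le i\le N .
\]
This system has a unique solution. The factors $E(1+\rho)$ and $\bar E(1+\rho)$ cancel in $c_jH_j$, which gives the stated dependence on $(n,t)$.

By the formula for the determinant of a rank-one perturbation,
\[
F(\kappa)=\det\big(m_{ij}(0)-\varphi_iH_j(\kappa)\big)\big/\tau_n(0).
\]
The identity
\[
\frac1{pq-\kappa}-\frac1{\kappa(q-1)}=\frac1\kappa\,\frac1{pq-\kappa}\,\frac{\kappa-p}{1-1/q}
\]
shows that $m_{ij}(0)-\varphi_iH_j(\kappa)=\kappa^{-1}\overline{m_{ji}(1)}$. Since $T(\kappa)=-1/\varepsilon$ and $\varepsilon/\kappa=(1+\rho)^{-2}$, we obtain
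\[
f(\kappa)=(-1)^N(1+\rho)^{-2N}\,\overline{\tau_n(1)}/\tau_n(0).
\]
This is the conjugate of (\ref{vN}), because $\tau_n(0)$ is real. \qed

\head{Proof of Theorem 1} Let $f$, $g$ and $\Phi$ be as in Lemma 3. We will find $N$ and $A$, independent of $(n,t)$, for which $f$ satisfies (\ref{C1}) and (\ref{C2}).

Choose an integer $n_0$ and a real $t_0$ such that, for every integer $n\ge n_0$, neither the numerator of $D$ nor the $(n,t)$-dependent denominators of $v,w,f,g$ vanish at $(n,t_0)$. For large $n_0$ this excludes only countably many values of $t_0$. The two components of $\Phi_{n_0}(t_0)$ are meromorphic functions of $z$ near $z=0$. Let $\varphi$ be one of lowest order, write this order as $-N$, and let $\psi$ be the other component. By (\ref{wron}) and (\ref{ids}),
\[
\psi(z)\varphi(-z)-\varphi(z)\psi(-z)=\pm2E(p)E(p^*)D\sinh z ,
\]
which has a simple zero at $z=0$. Dividing by $2\varphi(z)\varphi(-z)$, we see that the odd part of the holomorphic germ $\psi/\varphi$ has order exactly $2N+1$. Therefore $N\ge0$ and $\psi/\varphi\in\ON$.

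The germ $1/(T^N\varphi)$ is holomorphic and nonzero at the origin. Divide it by its even part, and discard the terms of degree above $2N$. The result is a polynomial $A=1+a_1z+a_3z^3+\cdots+a_{2N-1}z^{2N-1}$ such that
\[
AT^N\varphi\in\ON,\qquad AT^N\psi\in\ON .
\]

Let $n\ge n_0$ be an integer, and let $t$ lie in a small real interval around $t_0$, which may depend on $n$. By (\ref{lax}), $\Phi_n(t)=G\,\Phi_{n_0}(t_0)$, where the matrix $G$ depends on $p$ only through $\Lambda$ and is holomorphic for $\Lambda\ne0$. By (\ref{ids}), the entries of $G$ are even holomorphic germs in $z$. Hence
\[
AET^Nf\in\ON,\qquad AEBT^Ng\in\ON .
\]
The first relation is (\ref{C1}). Conjugating the second and using Lemma 4(a), we get
\[
Y(\zeta)T(q)^Nf(\kappa/q^*)\in\ON,
\]
with $Y$ as in the proof of Lemma 5. Now replace $\zeta$ by $-\zeta$ and divide by the even germ $Y(\zeta)Y(-\zeta)$. This gives (\ref{C2}).

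By Lemma 4(b,c), $f$ is therefore the function of Lemma 5 at all these points $(n,t)$ where $\sigma_n(t)\ne0$. In particular $w=f(\kappa)=\overline{v^{[N]}}$ there. These points include infinitely many values of $t$ for each of infinitely many $n$, so both identifications hold as identities of rational functions. Thus $v=v^{[N]}$. Restoring the constant phase and using Lemma 1 for (\ref{tail}) completes the proof. \qed

\head{Proof of Theorem 2} Normalize the phase as before, and take $A$ and $f$ from the proof of Theorem 1. Since $\sigma>0$, Lemma 5 defines $f$ at every real $(n,t)$, and the identities of Lemma 4 hold there. Fix such a point. We have $\rho=\tanh\delta$ and $\varepsilon=e^{-2\delta}$. Put $b=2N\delta$ and $X=e^b$.

\emph{The bound.} Let $\langle F_1,F_2\rangle$ be the mean of $F_1\overline{F_2}$ over the circle $|p|^2=\kappa$. The map $p\mapsto p^*$ takes this circle onto itself. On the circle,
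\[
g(p^*)=\overline{f(p)},\qquad g(p)=\overline{f(p^*)},\qquad J:=-\frac{B(p)}{B(p^*)}=\frac{\rho^2}{|p-1|^2}=\left|\frac{dp^*}{dp}\right| .
\]
So (\ref{wron}) reads $|f(p)|^2+J|f(p^*)|^2=(1+J)D$. Taking the mean, and using that $J$ is the Jacobian of $p\mapsto p^*$, we get
\begin{equation}\label{norm}
\langle f,f\rangle=D=f(0).
\end{equation}
In particular $D>0$.

Let $\mathcal V$ be the space of rational functions which are finite at infinity and have no poles except at $1\pm\rho$, of order at most $N$. It contains $f$, by (\ref{C1}) and (\ref{C2}). It also contains $Z$, $Z^{-1}$ and $Z_1$, where
\[
Z=X^{-1/2}T^N,\qquad Z_1=\frac p{1-p}\,(Z-X^{-1}Z^{-1}).
\]
Here $Z_1$ is regular at $p=1$ because $T(1)=-1$. We have $|Z|=1$ on the circle, and
\[
Z(0)=X^{1/2},\qquad Z(\kappa)=(-1)^NX^{1/2},\qquad Z(\infty)=X^{-1/2}.
\]
For $F\in\mathcal V$, the function $F/Z$ is holomorphic inside the circle and $FZ$ is holomorphic outside it. On the circle, the conjugate of $p/(1-p)$ is $\kappa/(p-\kappa)$. The residue theorem thus gives
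\begin{equation}\label{repr}
\langle F,Z\rangle=\frac{F(0)}{\sqrt X},\qquad\langle F,Z^{-1}\rangle=\frac{F(\infty)}{\sqrt X},\qquad
\langle F,Z_1\rangle=\frac{(-1)^NF(\kappa)-F(0)}{\sqrt X}.
\end{equation}
It follows that $Z$, $Z^{-1}-X^{-1}Z$ and $Z_1$ are orthogonal, with squared norms $1$, $1-X^{-2}$ and $(1-X^{-2})/r^2$. By (\ref{norm}) and Lemma 4(c), Bessel's inequality for $f$ is
\[
D\ge\frac{D^2}X+\frac{(1-D/X)^2+r^2\,|(-1)^Nv-D|^2}{X-X^{-1}} .
\]
This rearranges to
\[
(D-\cosh b)^2+r^2\,|(-1)^Nv-D|^2\le\sinh^2b .
\]
The triangle and Cauchy-Schwarz inequalities now yield
\[
r|v|\le r\cosh b+r(D-\cosh b)+r\,|(-1)^Nv-D|\le r\cosh b+\sqrt{1+r^2}\,\sinh b=\sinh(b+\delta),
\]
which is (\ref{bound}).

\emph{The bound is attained.} Consider the element of $\mathcal V$ given by
\[
f_*(p)=\frac{(p-1-\rho)\,T^N+(p-1+\rho)\,T^{-N}}{2(p-1)} .
\]
It is a linear combination of $Z$, $Z^{-1}$ and $Z_1$, and
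\begin{equation}\label{values}
f_*(\infty)=1,\qquad f_*(0)=\cosh b+\rho\sinh b,\qquad(-1)^Nf_*(\kappa)=\frac{\sinh(b+\delta)}r .
\end{equation}
Since $A_*=2/(1+e^{-z})$, we have
\begin{equation}\label{fstar}
T^Nf_*=1/A_*+O(z^{2N})\qquad\text{near }p=1+\rho .
\end{equation}
For $p=\kappa/q$, we use $q-\kappa=\Lambda(q)/B(q)$ and $q-1+\rho=2\rho\cosh^2(\zeta/2)A_*(\zeta)$ to find
\[
T(q)^Nf_*(\kappa/q)=\frac{\rho(1+\rho)\cosh^2(\zeta/2)}{\varepsilon^N\Lambda(q)}\,A_*(\zeta)B(q)+O(\zeta^{2N}).
\]
The fraction is even in $\zeta$. So $f_*$ satisfies (\ref{C1}) and (\ref{C2}) with $A=A_*$ and $n=t=0$. Truncating $A_*$ at degree $2N-1$ does not affect these conditions. By Lemma 5 and (\ref{values}), $v_*^{[N]}$ attains the bound at the origin.

\emph{Uniqueness.} Suppose equality holds in (\ref{bound}) at $(n_0,t_0)$. Equality in Bessel's inequality puts $f$ in the span of $Z$, $Z^{-1}$ and $Z_1$. Equality in the other two inequalities forces $f$ to take the values (\ref{values}). By (\ref{repr}), $f=f_*$ at this point.

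Let $E_0$ be the function $E$ at $(n_0,t_0)$. By (\ref{C1}) and (\ref{fstar}), $AE_0/A_*$ is an invertible element of $\ON$. Hence conditions (\ref{C1}) and (\ref{C2}) for $A$ at $(n,t)$ coincide with those for $A_*$ at $(n-n_0,t-t_0)$. By Lemma 5, $v$ is the corresponding translate of $v_*^{[N]}$. \qed

\head{Proof of Theorem 3} We first show that $v^{[N]}$ blows up on the lattice exactly when $\sigma$ has a zero in $\mathbb Z\times\mathbb R$. If there is no zero, then $v^{[N]}$ is smooth and tends to $1$ at infinity, so it is bounded. Conversely, suppose there is a zero at time $t_0$, and let $k_n$ be the order of vanishing of $\sigma_n$ at $t_0$. By Lemma 1, each $k_n$ is finite and $k_n=0$ for large $|n|$. At the largest integer $n$ where $k_n$ is maximal, we have $k_{n+1}+k_{n-1}<2k_n$. By (\ref{hsigma}), $h_n$ has a pole at $t_0$, so $|u_n|\to\infty$.

For $N=1$, the zero set of $\sigma$ is the ellipse of section 3.1. If $|\tan\theta|\ge r$, its projection is a closed interval of length $W\ge1$, which contains an integer. This proves (c).

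For (a) and (b) we use the splitting of a rogue wave at a large parameter, an idea due to Yang and Yang \cite{YY}. We need an estimate that is uniform over the whole plane, so we derive it here. Take $\alpha_1$ in a fixed bounded set, $\alpha_3=R^3$ with $R$ large, and $\alpha_5=\cdots=\alpha_{2N-1}=0$. (For $N=1$ only $\alpha_1$ is present, and the argument is unchanged.) Let $P(x)$ be the value of $\Theta$ at $(\eta_1,\eta_3,\eta_5,\dots)=(x,1,0,\dots)$. Up to rescalings of $x$ and $P$, this is the Yablonskii-Vorob'ev polynomial of degree $M$ \cite{KO}. Its roots $x_1,\dots,x_M$ are simple \cite{FOU}.

Put $\eta_1=Rx$ and $\langle x\rangle=1+|x|$. By (\ref{eta1}), $|n|+|t|=O(R\langle x\rangle)$. Hence $\eta_3/R^3=1+O(R^{-2}\langle x\rangle)$, and $\eta_k/R^k=O(R^{-2}\langle x\rangle)$ for $k\ge5$. The only $\Theta_\nu$ with $|\nu|=1$ is $\partial\Theta/\partial\eta_1$. Since $\Theta_\nu$ has weight $M-|\nu|$ and $\varepsilon<0$, formula (\ref{sigma}) gives
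\begin{equation}\label{split}
R^{2-2M}\sigma=\left|RP(x)+O\big(R^{-1}\langle x\rangle^M\big)\right|^2-|\varepsilon|\,|P'(x)|^2+O\big(R^{-2}\langle x\rangle^{2M}\big),
\end{equation}
uniformly for $x\in\mathbb C$.

At a zero of $\sigma$ we therefore have $P(x)=O(R^{-1}\langle x\rangle^M)$. As $P$ has degree $M$ and simple roots, for large $R$ this forces $x=x_j+y/R$ for some $j$, with $y$ bounded independently of $R$. For bounded $y$, (\ref{split}) becomes
\begin{equation}\label{local}
R^{2-2M}\sigma=|P'(x_j)|^2\big(|y|^2-|\varepsilon|\big)+O(1/R).
\end{equation}
So every zero of $\sigma$ has $|y|=\sqrt{|\varepsilon|}+O(1/R)$. By (\ref{eta1}), $n=\ell(\eta_1-\alpha_1)$, where $\ell$ is the real-linear form
\[
\ell(y)=\frac{1+\rho}{2\rho}\left(\operatorname{Re}y-\frac{\tan\theta}\rho\operatorname{Im}y\right).
\]
The maximum of $|\ell|$ on the circle $|y|=\sqrt{|\varepsilon|}$ is $W/2$, with $W$ given by (\ref{W}). Thus every real zero $(n,t)$ of $\sigma$ satisfies
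\begin{equation}\label{where}
\big|\,n-R\,\ell(x_j)+\ell(\alpha_1)\big|\le W/2+O(1/R)\qquad\text{for some }j .
\end{equation}

Suppose $|\tan\theta|<r$, so that $W<1$. Choose $\alpha_1$ with $\ell(\alpha_1)=1/2$. By Dirichlet's theorem on simultaneous approximation, there are arbitrarily large integers $R$ for which all $M$ numbers $R\,\ell(x_j)$ lie within $(1-W)/4$ of integers. For a large $R$ of this kind, (\ref{where}) places the $n$-coordinate of every zero within $(1+W)/4+O(1/R)<1/2$ of a half-integer. Hence $\sigma$ has no zero on $\mathbb Z\times\mathbb R$, and the wave is bounded.

For (a), take any large $R$, and choose a real $\alpha_1$ such that $\ell(\alpha_1)$ is the fractional part of $R\,\ell(x_1)$. Then the point $\eta_1=Rx_1$ has an integer coordinate $n$, and $\sigma<0$ there by (\ref{local}). Since $\sigma_n(t)>0$ for large $|t|$, $\sigma_n$ has a real zero.

Both conclusions survive small changes of the parameters. For (a) this is clear, since $\sigma$ stays negative at the chosen point. For (b), Lemma 1 shows that $\sigma>0$ outside a fixed compact set for all nearby parameters, and continuity applies on the lattice inside that set. \qed

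\section{Summary}

We have shown that the determinant rogue waves of \cite{OY} exhaust the rational solutions of the AL equations on plane waves with $\cos\theta\ne0$, for all amplitudes $r>0$ in the focusing case and all $r>1$ in the defocusing case. The order of a solution can be read from its far field. In the focusing case, each order has exactly one highest wave up to phase and translations, and its parameters are generated by $1+\tanh(z/2)$. In the defocusing case, every order contains an open set of exploding waves and, if $|\tan\theta|<r$, an open set of bounded ones.

The discrete Hirota equation is obtained from the AL equation by rescaling time and multiplying by a phase linear in $n$ \cite[section 5]{OY}. This transformation is invertible and preserves rationality, so Theorems 1--3 carry over to that equation, with the phase gradient shifted accordingly.

Two questions are not settled here. The classification does not cover the zero background, defocusing backgrounds with $r\le1$, or $\cos\theta=0$. Also, we have proved that the condition $|\tan\theta|<r$ is necessary for boundedness only when $N=1$, and we do not know whether it is necessary at higher orders.

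\begin{thebibliography}{99}
\bibitem{Peregrine} D.H. Peregrine, Water waves, nonlinear Schr\"odinger equations and their solutions, J. Austral. Math. Soc. B 25 (1983) 16.
\bibitem{GLL} B. Guo, L. Ling and Q.P. Liu, Nonlinear Schr\"odinger equation: generalized Darboux transformation and rogue wave solutions, Phys. Rev. E 85 (2012) 026607.
\bibitem{OYNLS} Y. Ohta and J. Yang, General high-order rogue waves and their dynamics in the nonlinear Schr\"odinger equation, Proc. R. Soc. A 468 (2012) 1716.
\bibitem{BM} D. Bilman and P.D. Miller, A robust inverse scattering transform for the focusing nonlinear Schr\"odinger equation, Comm. Pure Appl. Math. 72 (2019) 1722.
\bibitem{AL} M.J. Ablowitz and J.F. Ladik, Nonlinear differential-difference equations and Fourier analysis, J. Math. Phys. 17 (1976) 1011.
\bibitem{AAS} A. Ankiewicz, N. Akhmediev and J.M. Soto-Crespo, Discrete rogue waves of the Ablowitz-Ladik and Hirota equations, Phys. Rev. E 82 (2010) 026602.
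\bibitem{OY} Y. Ohta and J. Yang, General rogue waves in the focusing and defocusing Ablowitz-Ladik equations, J. Phys. A 47 (2014) 255201; arXiv:1402.1537.
\bibitem{WY} X.-Y. Wen and Z. Yan, Modulational instability and dynamics of multi-rogue wave solutions for the discrete Ablowitz-Ladik equation, J. Math. Phys. 59 (2018) 073511.
\bibitem{CFL} Y. Chen, B.-F. Feng and L. Ling, The robust inverse scattering method for focusing Ablowitz-Ladik equation on the non-vanishing background, Physica D 424 (2021) 132954.
\bibitem{DCCZ} X. Deng, K. Chen, H. Chen and D.-J. Zhang, The integrable semi-discrete nonlinear Schr\"odinger equations with nonzero backgrounds: bilinearization-reduction approach, arXiv:2409.01063.
\bibitem{OP} A.K. Ortiz and B. Prinari, Inverse scattering transform for the defocusing Ablowitz-Ladik system with arbitrarily large nonzero background, Stud. Appl. Math. 143 (2019) 373.
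\bibitem{KM} E.C. Boadi, E.G. Charalampidis, P.G. Kevrekidis, N.J. Ossi and B. Prinari, On the discrete Kuznetsov-Ma solutions for the defocusing Ablowitz-Ladik equation with large background amplitude, Wave Motion 134 (2025) 103496.
\bibitem{CS} F. Coppini and P.M. Santini, Modulation instability, periodic anomalous wave recurrence, and blow up in the Ablowitz-Ladik lattices, J. Phys. A 57 (2024) 015202.
\bibitem{HKMMP} D. Hennig, N.I. Karachalios, D. Mantzavinos, D. Mitsotakis and B. Prinari, Blow-up for the integrable defocusing Ablowitz-Ladik equation, arXiv:2610.02358.
\bibitem{Hennig} D. Hennig, Existence of finite-time blow-up and global solutions of the defocusing Ablowitz-Ladik equation, arXiv:2612.26122.
\bibitem{AMM} H. Airault, H.P. McKean and J. Moser, Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem, Comm. Pure Appl. Math. 30 (1977) 95.
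\bibitem{AM} M. Adler and J. Moser, On a class of polynomials connected with the Korteweg-de Vries equation, Comm. Math. Phys. 61 (1978) 1.
\bibitem{WYWH} L. Wang, C. Yang, J. Wang and J. He, The height of an $n$th-order fundamental rogue wave for the nonlinear Schr\"odinger equation, Phys. Lett. A 381 (2017) 1714.
\bibitem{AK} J. Adriazola and P.G. Kevrekidis, An infinite-order Ablowitz-Ladik soliton, arXiv:2612.08515.
\bibitem{GUW} F. Gesztesy, K. Unterkofler and R. Weikard, On a theorem of Halphen and its application to integrable systems, J. Math. Anal. Appl. 251 (2000) 504; arXiv:nlin/0305058.
\bibitem{Wilson} G. Wilson, Bispectral commutative ordinary differential operators, J. Reine Angew. Math. 442 (1993) 177.
\bibitem{YY} B. Yang and J. Yang, Rogue wave patterns in the nonlinear Schr\"odinger equation, arXiv:2101.00383; Universal rogue wave patterns associated with the Yablonskii-Vorob'ev polynomial hierarchy, arXiv:2103.11223.
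\bibitem{KO} K. Kajiwara and Y. Ohta, Determinant structure of the rational solutions for the Painlev\'e II equation, J. Math. Phys. 37 (1996) 4693.
\bibitem{FOU} S. Fukutani, K. Okamoto and H. Umemura, Special polynomials and the Hirota bilinear relations of the second and the fourth Painlev\'e equations, Nagoya Math. J. 159 (2000) 179.
\end{thebibliography}

\end{document}
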